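\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Stable lifts of supersingular abelian varieties]{Stable lifts of supersingular abelian varieties with minimal derived Mumford--Tate group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the derived Mumford--Tate group of a lift of a supersingular abelian variety $A_0/\Fp$ can be, once $A_0$ is multiplied by a power $E_0^N$ of a supersingular elliptic curve, with $N$ depending only on $p$ and $\dim A_0$. For $p$ odd, we prove that $A_0\times E_0^N$ has a lift isogenous to a product of elliptic curves. For $p\geq 5$, it has a lift isogenous to the product of a fixed CM abelian scheme and a power of a single elliptic curve. This is optimal for all but finitely many $A_0$.
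\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Honda--Tate theory, every isogeny class of abelian varieties over $\Fp$ contains the reduction of an abelian variety with complex multiplication (CM). An individual member of the class need not be such a reduction. The first examples are due to Oort \cite{Oort}, and the problem is studied at length by Chai, Conrad and Oort \cite{CCO}. Kisin, Lam, Shankar and Srinivasan \cite[Theorem 1.1]{KLSS} proved that in each dimension only finitely many supersingular abelian varieties have a CM lift. Here and below, a lift of $A_0$ is an abelian scheme in characteristic zero whose special fiber is \emph{isomorphic} to $A_0$.

This led Lam and Oswal \cite{LO} to ask for the smallest Mumford--Tate group that a lift can have. They lifted every supersingular surface to one isogenous to the square of an elliptic curve, and every supersingular threefold to one isogenous to a product of elliptic curves. They conjectured that the latter is possible in every dimension. Their results exhaust what a count of parameters allows. Indeed, supersingular abelian varieties of dimension $g$ have $g(g-1)/2$ moduli \cite{OO}, which is $1$ for surfaces and $3$ for threefolds.

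Fix a supersingular elliptic curve $E_0$ over $\Fp$. Replacing $A_0$ by $A_0\times E_0^N$, with $N$ fixed, does not reduce the number of moduli, and the finiteness theorem of \cite{KLSS} still rules out CM lifts. It is therefore natural to ask the following.

\begin{question}\label{q}
How small can the Mumford--Tate group of a lift of $A_0\times E_0^N$ be, if $N$ may depend on $p$ and $\dim A_0$ but not on $A_0$?
\end{question}

We show that, over ramified bases, the count of parameters is no obstruction: a single parameter suffices in every dimension.

\begin{thm}\label{thm:main}
Let $p$ be odd and $g\geq 2$. All abelian schemes below are over finite extensions of $W(\Fp)$.
\begin{enumerate}
\item Let $\mc E'$ be any elliptic curve with supersingular reduction, for instance one with CM, and put $N=g(g-1)/2$. For every supersingular abelian variety $A_0/\Fp$ of dimension $g$, there are elliptic curves $\mc E_1,\dots,\mc E_g$ such that $A_0\times E_0^N$ admits a lift isogenous to
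\[\mc E_1\times\dots\times\mc E_g\times(\mc E')^N.\]
If $A_0$ has $a$-number $1$, then $N=g-1$ suffices.
\item Let $p\geq5$. There are integers $N,b$ and a CM abelian scheme $\mc B$, depending only on $p$ and $g$, with the following property. For every supersingular abelian variety $A_0/\Fp$ of dimension $g$, there is an elliptic curve $\mc E$ such that $A_0\times E_0^N$ admits a lift isogenous to $\mc B\times\mc E^b$.
\item For all but finitely many $A_0$, the lift in (2) has derived Mumford--Tate group $\SL_2$, and no lift of $A_0\times E_0^N$ has a derived Mumford--Tate group of smaller dimension.
\end{enumerate}
\end{thm}

Part (1) is a stable, ramified form of the conjecture of Lam and Oswal. Parts (2) and (3) answer Question~\ref{q} for the derived group; part (3) is a consequence of \cite{KLSS}. Part (2) also shows that the finiteness theorem of \cite{KLSS} has no analogue for special curves: the reduction of the isogeny orbit of the one modular curve $\{\mc B\times\mc E^b\}$ contains \emph{every} $\Fp$-point of a family with $g(g-1)/2$ moduli.

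\begin{rmk}
The ground field matters. An abelian variety isogenous to $\mc B\times\mc E^b$ is defined over the algebraic closure of $\Q(j(\mc E))$, so its reduction is defined over a field of transcendence degree at most $1$. Hence (2) fails for $g\geq3$ over large algebraically closed fields, and likewise (1) fails for $g\geq4$. In this respect the theorem resembles that of Bogomolov and Tschinkel \cite{BT}, by which the multiples of a curve cover the $\Fp$-points of its Jacobian.
\end{rmk}

\begin{rmk}
We do not settle the conjecture of \cite{LO} as it is posed there, namely with $N=0$ and over $W(\Fp)$. Our method needs both the auxiliary factor and the ramification. We also make no claim about lifting a prescribed polarization.
\end{rmk}

Let us describe the proofs. An isogeny $E_0^g\to A_0$ is, at $p$, a succession of quotients by $\alpha_p$, and these subgroups usually do not lift. Our first observation is that a torsion point $P$ of large order can replace a point of order $p$, provided that $pP$ is much closer to the origin than $P$. The price is one auxiliary, nearly ordinary, elliptic curve. This is proved by running Newton's method in Grothendieck--Messing theory. Next, using the universal cover of a $p$-divisible group as in \cite{SW}, we store generators of the Dieudonn\'e module of $A_0$ in one vector $s$ of the Tate module of a product of elliptic curves. Dividing $s$ by $p$ twists the stored data by Frobenius. Over $\Fp$ this twisting is periodic, so the same $s$ yields a suitable point $P$ at every step. This gives part (1). For part (2), we show that the Dieudonn\'e lattices obtained in this way are closed under the operations of linear algebra. We then store all of the data in a single elliptic curve, and separate it again using Frobenius twists and one fixed CM group.

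\subsection{Notations}
Throughout, $p$ is odd, $W=W(\Fp)$, and $\sigma$ is the Frobenius of $W$. Let $\OO$ be the ring of integers in the completed algebraic closure of $W[1/p]$, with valuation $v$ normalized by $v(p)=1$. For rational $a>0$, put $\OO_a=\OO/\{v\geq a\}$. The tilt $\OO^\flat$ is a perfect valuation ring over $\Fp$, with $\OO^\flat/\{v\geq a\}=\OO_a$ for $a\leq1$.

Let $P\neq0$ be a point of a formal group over $\OO$ or $\OO^\flat$. We write $v(P)$ for the least valuation of a coordinate of $P$, and set $v(0)=\infty$. Dividing the coordinates by an element of valuation $v(P)$ and reducing gives a line in the Lie algebra of the special fiber, which we call the \emph{direction} of $P$. Neither notion depends on the coordinates.

We use covariant Dieudonn\'e modules, that is, Cartier modules of $p$-typical curves, and write $\mc R=W[F,V]$ for the Dieudonn\'e ring. The module of $E_0$ is $M_E=We\oplus WVe$ with $Fe=Ve$, and $D_E=M_E[1/p]$.

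\section{Reduction to a problem about lattices}

\subsection{Framed groups}
Let $D$ be an isocrystal of slope $1/2$. By a \emph{lattice} we mean a $W$-lattice $M\subset D$ stable under $F$ and $V$. It defines a formal group $X_M$ over $\Fp$ with Lie algebra $M/VM$. Put $\tau=p^{-1}V^2$. A lattice is \emph{superspecial}, that is, isomorphic to a power of $M_E$, if and only if it is $\tau$-stable. A vector of $D$ is \emph{periodic} if some positive power of $\tau$ fixes it. Periodic vectors are dense in $D$, because the ground field is $\Fp$.

A \emph{framed group} in $D$ is a $p$-divisible group $G$ over $\OO$ with an isomorphism $G\otimes\OO_\epsilon\cong X_M\otimes\OO_\epsilon$, for some lattice $M=M(G)$ and some $0<\epsilon\leq1$, which we are free to decrease. Two framed groups are \emph{equivalent} if some quasi-isogeny between them induces the identity of $D$. A deformation of $X_M$ given by an $\OO$-point of its deformation space is framed. If $H\subset G$ is a finite flat subgroup, then $H\otimes\OO_\epsilon$ is constant for small $\epsilon$, so $G/H$ is a framed group equivalent to $G$.

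The following is a variant of \cite[Proposition 2.1]{LO}.

\begin{prop}\label{prop:reduction}
Let $\mc A'=\mc B\times\prod\mc E_i^{n_i}$, where $\mc B$ is an abelian scheme over a finite extension $W'$ of $W$ and the $\mc E_i$ are elliptic curves over $\OO$. Let $A/\Fp$ be supersingular, and suppose that $A[p^\infty]$ is the special fiber of a group isogenous to $\mc A'[p^\infty]$. Then $A$ has a lift isogenous to $\mc A'$. After changing the $\mc E_i$, everything may be defined over a finite extension of $W$.
\end{prop}

\begin{proof}
By hypothesis, some quotient of $\mc A'$ has special fiber $A'$ with $A'[p^\infty]\cong A[p^\infty]$. For supersingular abelian varieties we have $\Hom(A',A)\otimes\Z_p=\Hom(A'[p^\infty],A[p^\infty])$, so there is an isogeny $A'\to A$ of degree prime to $p$. Its kernel is \'etale and hence lifts. Thus $A$ is the special fiber of $\mc A'/H$ for some finite flat $H$. The $\mc E_i$ and $H$ are defined over a finitely generated $W'$-subalgebra $R\subset\OO$. As $R$ is flat over $W'$, the point $R\to\Fp$ lifts to a finite extension of $W'$.
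\end{proof}

\subsection{Tate modules and curves}
Since $\OO^\flat$ is perfect, isogenies of formal groups are bijective on $\OO^\flat$-points. So $\widetilde D=X_M(\OO^\flat)$ is a $\Q_p$-vector space that does not depend on $M$. By \cite[\S3.1]{SW}, it equals $\varprojlim_pX_M(\OO_\epsilon)$. For a framed group $G$, reduction of torsion points therefore embeds the rational Tate module $V_p(G)$ in $\widetilde D$, and equivalent groups have the same image. For $s\in V_p(G)$, let $\bar s\in V_p(G)/T_p(G)\subset G(\OO)$ be the associated torsion point. By construction,
\begin{equation}\label{eq:cong}
\bar s\ \text{ and }\ s\ \text{ have the same image in }X_{M(G)}(\OO_\epsilon).
\end{equation}

An element $\gamma\in M$ is a curve in $X_M$, and can be evaluated at any $t\in\OO^\flat$ with $v(t)>0$. By $\Q_p$-linearity this defines $\gamma(t)\in\widetilde D$ for all $\gamma\in D$, and
\begin{equation}\label{eq:curves}
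(V\gamma)(t)=\gamma(t^p),\qquad p\,\gamma(t)=(F\gamma)(t^p),\qquad p^{-m}\gamma(t)=(\tau^m\gamma)(t^{p^{-2m}}).
\end{equation}
If $\gamma\in M\smallsetminus VM$, the point $\gamma(t)$ of $X_M$ has valuation $v(t)$ and direction $\gamma \bmod VM$. If $\gamma\in VM$, it has valuation at least $p\,v(t)$.

\begin{lem}\label{lem:GH}
Every $s\in\widetilde{D}_E$ lies in $V_p(\mc E)$ for some lift $\mc E$ of $E_0$ to $\OO$.
\end{lem}

\begin{proof}
By \cite[\S\S3.2, 3.4]{SW}, there is a quasi-logarithm $\widetilde D_E\to D_E\otimes_W\OO$ such that, for each lift $\mc E$, the space $V_p(\mc E)$ is the preimage of the Hodge line of $\mc E$. Every line is the Hodge line of some lift, since the Gross--Hopkins period map is surjective \cite{GH}.
\end{proof}

\section{Torsion points of approximate order $p$}

\subsection{Nearly ordinary elliptic curves}\label{ss:ell}
Let $E$ be the $p$-divisible group of an elliptic curve over $\OO$ whose Hasse invariant has valuation $(p-1)\eta$, with $0<(p-1)\eta<1/2$. Choose $x\in T_p(E)$ such that $\overline{p^{-1}x}$ lies outside the canonical subgroup. The Newton polygon of $[p]$ gives
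\begin{equation}\label{eq:x}
v(\overline{p^{-j}x})=\eta\,p^{1-2j}\qquad(j\geq1).
\end{equation}
View $x$ as a map $\Q_p/\Z_p\to E$. The induced map on covariant Dieudonn\'e crystals sends $1$ to an element $x_*(1)$ of the Hodge filtration $\Fil_E=\omega_{E^\vee}$. This element is the image of $x$ under the Hodge--Tate map. By Oort--Tate theory (see \cite[\S3.2]{AIP}),
\begin{equation}\label{eq:HT}
x_*(1)=\pi f,\quad\text{where }\Fil_E=\OO f\text{ and }v(\pi)=\eta.
\end{equation}

Let $\mc E'$ be an elliptic curve over $\OO$ with supersingular reduction. Call $\eta>0$ a \emph{scale} of $\mc E'$ if, for all large $j$, the curve $\mc E'$ is $p$-power isogenous to one whose Hasse invariant has valuation $(p-1)\eta p^{-j}$. The set of scales is stable under $p^{\Z}$. It is nonempty by \cite[Theorem 3.10.7]{Katz}: dividing by a non-canonical subgroup of order $p$ divides the valuation of the Hasse invariant by $p$ if it is less than $p/(p+1)$, and otherwise makes it $1/(p+1)$.

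\begin{lem}\label{lem:newton}
Let $G$ be a $p$-divisible formal group over $\OO$, and let $E,x,\eta$ be as in \S\ref{ss:ell}. Suppose that $h\in V_p(G)$ satisfies $v(\bar h)>p\eta/(p-1)$. Then there are a $p$-divisible group $G'$ over $\OO$ and a quasi-isogeny $G'\to G\times E$ which is an isomorphism over $\OO_{\eta/(p-1)}$ and under which $(h,x)\in T_p(G')$.
\end{lem}

\begin{proof}
Define an \emph{$a$-solution} to be an extension $0\to G\to G'\to E\to0$ over $\OO_a$, together with a lift $\tilde x:\Q_p/\Z_p\to G'$ of $x$. If $p\eta/(p-1)<a\leq v(\bar h)$, then $h$ defines a map $\Q_p/\Z_p\to G$ over $\OO_a$. So the split extension, with $\tilde x=(h,x)$, is an $a$-solution.

Given any $a$-solution with $a>p\eta/(p-1)$, put $b=a-\eta$, so that $pb>a$. We claim that its restriction to $\OO_b$ lifts to a $pb$-solution. The kernel $J$ of $\OO_{pb}\to\OO_b$ satisfies $J^p=0$. It therefore carries nilpotent divided powers, equal to $z^i/i!$ for $i<p$ and to $0$ for $i\geq p$, and Grothendieck--Messing theory \cite[V.1.6]{Messing} applies. Evaluate the crystals of $G$, $G'$ and $E$ on $\OO_{pb}$, and let $P$ be the preimage of $\Fil_E$ in $\mathbb D(G')/\Fil_G$. We have an exact sequence of free $\OO_{pb}$-modules
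\[0\to\Lie G\to P\to\Fil_E\to0.\]
The Hodge filtration of $G'$ over $\OO_b$ determines a lift of $f$ to $P\otimes\OO_b$. Deformations of the extension to $\OO_{pb}$ correspond to the lifts $\tilde f\in P$ of $f$ that reduce to this one. By \eqref{eq:HT}, the map $\tilde x$ deforms as well if and only if $\tilde x_*(1)=\pi\tilde f$.

Choose $\tilde f$ compatible with the given $a$-solution. Then $\tilde x_*(1)-\pi\tilde f$ lies in $\Lie G$ and vanishes over $\OO_a$. Hence it equals $\pi\delta$ with $\delta\in J\cdot\Lie G$. Replacing $\tilde f$ by $\tilde f+\delta$ proves the claim.

The iteration $a\mapsto p(a-\eta)$ tends to infinity. In the limit we obtain an extension $G'$ over $\OO$ and an element $\tilde x\in T_p(G')$, which agree with $G\times E$ and $(h,x)$ over $\OO_{\eta/(p-1)}$. By rigidity, this identification lifts to a quasi-isogeny $G'\to G\times E$ over $\OO/p$, which is the identity on $G$ and sends $\tilde x$ to $(h,x)$. After inverting $p$, the Hodge filtration of $G'$ is spanned by $\Fil_G$ and $\tilde x_*(1)$, and that of $G\times E$ is spanned by $\Fil_G$ and $(h,x)_*(1)$. The quasi-isogeny thus respects Hodge filtrations, and so lifts to $\OO$.
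\end{proof}

\begin{lem}\label{lem:step}
Let $G$ be a framed group in $D$ with lattice $M$, and let $E,\eta$ be as in \S\ref{ss:ell}, with $E$ framed in $D_E$. Let $b_1,\dots,b_l\in F^{-1}M\cap V^{-1}M$ be linearly independent over $\Fp$ modulo $M$. Suppose that $h\in V_p(G)$ satisfies the following:
\begin{itemize}
\item $v(\bar h)>p\eta/(p-1)$;
\item for $1\leq j\leq l$, the point $\overline{p^{-j}h}$ has direction $Vb_j$ and valuation less than $\eta p^{1-2j}$.
\end{itemize}
Put $M'=M+\sum Wb_j$. Then $M'\oplus M(E)$ is the lattice of a framed group equivalent to $G\times E$.
\end{lem}

\begin{proof}
Take $G'$ from Lemma~\ref{lem:newton}; it is framed, with lattice $M\oplus M(E)$. Let $P_j\in G'(\OO)$ be the torsion point attached to $p^{-j}(h,x)$, and let $H$ be the flat closure of the group generated by $P_l$. The order of $H$ divides $p^l$. Over $\OO_{\eta/(p-1)}$ we have $P_j=(\overline{p^{-j}h},\overline{p^{-j}x})$, so by \eqref{eq:x} the direction of $P_j$ is $(Vb_j,0)$.

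The direction of any nonzero point $P$ of $H$ is tangent to the special fiber $H_0$. Indeed, a function in the ideal of $H$ vanishes at $0$ and at $P$, so the value of its linear term at $P$ has valuation at least $2v(P)$. Hence $\Lie H_0$ contains the $l$-dimensional space $VM'/VM$. Comparing with the order of $H_0$, we see that $H_0$ has height one and Lie algebra $VM'/VM$. The same holds for the kernel of $X_M\to X_{M'}$. A subgroup of height one is determined by its Lie algebra, so $G'/H$ has lattice $M'\oplus M(E)$.
\end{proof}

\subsection{Admissible vectors}
Fix $\mc E'$ with supersingular reduction, and frame $\mc E'[p^\infty]$ in $D_E$. An \emph{admissible vector} is a finite sum $s=\sum_i\gamma_i(t_i)\in\widetilde D$ in which the $\gamma_i\in D$ are periodic and the $v(t_i)$ are distinct and satisfy
\[\eta/(p-1)<v(t_i)<\eta\]
for one scale $\eta$ of $\mc E'$. We call the $\gamma_i$ its \emph{coefficients}. By \eqref{eq:curves}, for any integers $c$ and $m$ the vector $p^{c-m}s$ is admissible with coefficients $p^c\tau^m\gamma_i$.

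\begin{prop}\label{prop:growth}
Let $G$ be a framed group with lattice $M$, and let $s=\sum\gamma_i(t_i)\in V_p(G)$ be admissible. Put $M'=M+\sum\mc R\gamma_i$, and let $l$ be the length of $M'/M$. Then $G\times\mc E'[p^\infty]^l$ is equivalent to a framed group with lattice $M'\oplus S$, where $S\subset D_E^l$ is superspecial.
\end{prop}

\begin{proof}
Suppose that $l>0$. Let $k\geq0$ be maximal such that some $V^k\gamma_i$ lies outside $M$. Then let $r\geq0$ be maximal such that some $F^rV^k\gamma_i$ lies outside $M$. The vectors $b_i=F^rV^k\gamma_i\in M'$ all satisfy $Fb_i,Vb_i\in M$. Among the indices with $b_i\notin M$, let $i_0$ be the one minimizing $v(t_i)$.

Choose a large $m$ such that $\tau^m$ fixes every $\gamma_i$. Put $c=p^{r-k-1-2m}$ and $h=p^{r+1-m}s$. By \eqref{eq:curves},
\[p^{-1}h=\sum_i(Vb_i)(t_i^{c}),\qquad h=\sum_i(Fb_i)(t_i^{p^2c}).\]
We compute valuations in $X_M$. In the first sum, the terms with $b_i\in M$ have valuation at least $pc\,v(t_i)>c\eta$. The other terms have the distinct valuations $c\,v(t_i)<c\eta$. Setting $\eta'=pc\eta$, we find that $p^{-1}h$ has direction $Vb_{i_0}$ and valuation less than $\eta'/p$. The second sum shows that $v(h)>p\eta'/(p-1)$.

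Since $\eta'\to0$ as $m\to\infty$, the congruence \eqref{eq:cong} gives the same statements for the torsion points $\overline{p^{-1}h}$ and $\bar h$ when $m$ is large. For large $m$, moreover, $\mc E'[p^\infty]$ is equivalent to a group $E$ as in \S\ref{ss:ell} with parameter $\eta'$. By Lemma~\ref{lem:step}, the group $G\times\mc E'[p^\infty]$ is equivalent to one with lattice $(M+Wb_{i_0})\oplus M(E)$. The rational Tate module of this group contains $(s,0)$, and every lattice in $D_E$ is superspecial. We conclude by induction on $l$.
\end{proof}

\section{Constructions}

Let $A_0$ be a supersingular abelian variety of dimension $g$, with Dieudonn\'e module $M$. By Oda and Oort \cite[Theorem 2.2]{OO}, $A_0$ is a flag type quotient. This means that there is a chain of lattices
\begin{equation}\label{eq:flag}
M=M_0\supset M_1\supset\dots\supset M_{g-1}\cong M_E^g
\end{equation}
in which $M_{i-1}/M_i$ has length $i$ and is killed by $F$ and $V$.

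\subsection{Lifting to products of elliptic curves}
We prove part (1) of Theorem~\ref{thm:main}. Identify $M_{g-1}$ with $M_E^g$, and fix a scale $\eta$ of $\mc E'$. Pick periodic generators $\gamma_i$ of $M$ over $\mc R$, and elements $t_i$ with distinct valuations between $\eta/(p-1)$ and $\eta$. Write
\[s=\sum_i\gamma_i(t_i)=(s_1,\dots,s_g)\in\widetilde D_E^{\,g}.\]
By Lemma~\ref{lem:GH}, there are lifts $\mc E_j$ of $E_0$ with $s_j\in V_p(\mc E_j)$. The framed group $\prod\mc E_j[p^\infty]$ has lattice $M_{g-1}$, which has colength $g(g-1)/2$ in $M$. Propositions~\ref{prop:growth} and~\ref{prop:reduction} now give the first assertion.

Suppose that $A_0$ has $a$-number $1$. Then one generator $\gamma$ suffices, so $s=\gamma(t)$. We show that a single copy of $\mc E'$ takes us from $M_i$ to $M_{i-1}$. By induction on $i$, we have $M_i=(F,V)^iM$, and the vectors $b_j=F^{i-j}V^{j-1}\gamma$, for $1\leq j\leq i$, form a basis of $M_{i-1}/M_i$. Choose a large $m$ with $\tau^m\gamma=\gamma$, and put $c=p^{i-1-2m}$ and $h=p^{i-m}s$. By \eqref{eq:curves},
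\[h=(F^i\gamma)(t^{pc}),\qquad p^{-j}h=(Vb_j)(t^{p^{1-2j}c})\quad(1\leq j\leq i).\]
Let $G$ be the framed group constructed so far, whose lattice is the sum of $M_i$ and a superspecial lattice. By \eqref{eq:cong}, the hypotheses of Lemma~\ref{lem:step} hold for $G$, with $l=i$ and parameter $c\eta$. After $g-1$ such steps we reach $M$, and Proposition~\ref{prop:reduction} applies. \qed

\subsection{An auxiliary CM group}\label{ss:CM}
From now on $p\geq5$, and $\mc E'$ has CM by $\Z[\sqrt{-p}]$. The nonzero points in the kernel of $\sqrt{-p}$ have valuation $1/(2(p-1))$. This kernel is therefore the canonical subgroup, and the Hasse invariant has valuation $1/2$. Hence $\eta=p^2/(2(p-1))$ is a scale of $\mc E'$. Since $p\geq5$,
\begin{equation}\label{eq:window}
\eta/(p-1)<1<p/(p-1)<\eta.
\end{equation}

Put $n=2g$ and $q=p^{2n}$, and let $\omega\in\Z_q\subset W$ be a primitive $(q-1)$-th root of unity. Let $\mc Y$ be the formal group over $W$ whose Cartier module has $V$-basis $y_1,\dots,y_n$ and structure equations
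\[Fy_i=y_{i+1}\quad(i<n),\qquad Fy_n=V^ny_1.\]
Its special fiber has Dieudonn\'e module $M_Y=\mc R/\mc R(F^n-V^n)$, generated by $y=y_1$. This module has slope $1/2$ and rank $2n$, and $\tau^ny=y$. Put $D_Y=M_Y[1/p]$.

The automorphism $y_i\mapsto[\omega^{p^{i-1}}]y_i$ generates an action of $\Z_q$ on $\mc Y$. An element $\alpha\in\Z_q$ acts on $M_Y$ as the $\mc R$-linear map $y\mapsto\alpha y$. Thus $\mc Y$ has CM by $\Q_q$, of type $\{1,\sigma,\dots,\sigma^{n-1}\}$. Choose a CM field of degree $2n$ in which $p$ is inert. Its complex conjugation is $\sigma^n$, so this set is a CM type for it. Let $\mc C$ be a corresponding CM abelian scheme over a finite extension of $W$. By \cite[Proposition 3.7.4]{CCO}, $\mc Y$ is $\Q_q$-linearly isogenous to $\mc C[p^\infty]$. In particular $\mc Y$ is isogenous to its dual, by an isogeny whose associated involution preserves $\Q_q$.

\begin{lem}\label{lem:period}
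The space $V_p(\mc Y)$ contains an admissible vector of the form $s_Y=\sum_{i=1}^n(F^{i-1}y)(t_i)$.
\end{lem}

\begin{proof}
By Raynaud \cite[\S1]{Raynaud}, $\mc Y[p]$ is defined by equations $X_{i-1}^p=\delta_iX_i$ for $i\in\Z/2n$. Here $\delta_i\in W$ divides $p$, and $X_i$ spans the $\omega^{p^{i-1}}$-eigenspace of the augmentation ideal. The coordinates $z_1,\dots,z_n$ on $\mc Y$ defined by $(z_i)\mapsto\sum y_i(z_i)$ lie in the first $n$ of these eigenspaces and form a basis of the cotangent space. So we may take $X_i=z_i$ for $1\leq i\leq n$. Moreover $v(\delta_i)=1$ for these $i$, and $v(\delta_i)=0$ for the others. At a nonzero point, the equations $p\,v(X_{i-1})=v(\delta_i)+v(X_i)$ give
\[v(z_i)=\frac1{p-1}\Bigl(1-\frac{p^i}{p^n+1}\Bigr)\qquad(1\leq i\leq n).\]
Choose $z\in V_p(\mc Y)$ with $\bar z$ of order $p$. As $\mc Y$ is constant modulo $p$, \eqref{eq:cong} shows that $z=\sum y_i(z_i)$ in $\widetilde D_Y$, where the $z_i\in\OO^\flat$ have these same valuations. By \eqref{eq:curves}, $s_Y=pz$ has the required form, with $t_1=z_n^{p^{n+1}}$ and $t_i=z_{i-1}^p$ for $i>1$. The numbers $v(t_i)=1+v(z_i)$ are distinct and lie between $1$ and $p/(p-1)$. Now apply \eqref{eq:window}.
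\end{proof}

\subsection{Linear algebra with attainable lattices}\label{ss:att}
Let $w_*\in M_E\smallsetminus VM_E$ be a periodic vector, to be chosen later. By Lemma~\ref{lem:GH}, there is a lift $\mc E$ of $E_0$ such that
\[s_E=\sum_{i=1}^n(F^{i-1}w_*)(t_i)\in V_p(\mc E),\]
where the $t_i$ are those of Lemma~\ref{lem:period}. The group $G_{a,b}=\mc Y^a\times\mc E[p^\infty]^b$ is framed in $D_{a,b}=D_Y^a\oplus D_E^b$, with lattice $M_{a,b}=M_Y^a\oplus M_E^b$. Call a map $D_{a,b}\to D_{a',b'}$ \emph{standard} if it is given by a matrix over $\Q_q$ on the factors $D_Y$ and a matrix over $\Q_p$ on the factors $D_E$. Standard maps lift, up to isogeny, to the groups $G_{a,b}$.

Call a lattice $K\subset D_{a,b}$ \emph{attainable} if, for some $a',b',l$, the group
\[G_{a,b}\times G_{a',b'}\times\mc E'[p^\infty]^l\]
is equivalent to a framed group with lattice $K\oplus S$, where $S\subset D_{a',b'}\oplus D_E^l$ is superspecial. We call $a'+b'+l$ the \emph{cost}. The lattices $M_{a,b}$ are attainable. Attainability is preserved by direct sums and by standard automorphisms. By Proposition~\ref{prop:growth}, it is also preserved by adjoining the coefficients of an admissible vector of $V_p(G_{a,b})$; the added cost is the added length.

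\begin{lem}\label{lem:linear}
Let $K\subset D_{a,b}$ be attainable. Then so are its image under a surjective standard map and its preimage under an injective standard map. If $p^cM_{a,b}\subset K\subset p^{-c}M_{a,b}$, the added cost is bounded in terms of $c$ and the map.
\end{lem}

\begin{proof}
After applying a standard automorphism and enlarging $c$, we may assume that the surjection is a projection $\mathrm{pr}:D_{a_1,b_1}\oplus D_{a_2,b_2}\to D_{a_1,b_1}$. The lattice
\[S=\Bigl(\sum_{j=0}^{n-1}\tau^jM_Y\Bigr)^{a_2}\oplus M_E^{b_2}\]
is superspecial. The lattice $p^{-c}S$ is generated over $\mc R$ by the coefficients of the admissible vectors $p^{-c-j}s_Y$ and $p^{-c}s_E$, placed in the various factors of $D_{a_2,b_2}$. Hence $K+p^{-c}S=\mathrm{pr}(K)\oplus p^{-c}S$ is attainable at bounded added cost, and therefore so is $\mathrm{pr}(K)$.

For preimages we use Cartier duality. The self-dualities of $\mc Y$, $\mc E$ and $\mc E'$ identify each of our isocrystals with its dual, in a way that does not depend on $w_*$. The dual of an attainable lattice is then attainable at the same cost, and the transpose of a standard map is standard. If $\iota$ is injective, then $\iota^\vee$ is surjective and $(\iota^{-1}K)^\vee=\iota^\vee(K^\vee)$.
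\end{proof}

Thus a lattice is attainable whenever it can be defined from attainable lattices by standard linear conditions and existential quantifiers. This is the formalism of positive primitive formulas in the model theory of modules.

We apply it to graphs of homomorphisms. Both $F^n$ and $V^n$ kill $M_E/p^gM_E$. So for each $w\in M_E$ there is an $\mc R$-linear map $\psi_w:M_Y\to M_E/p^gM_E$ with $\psi_w(y)=w$. Put
\[\Gamma(w)=\{(u,z)\in M_{1,1}: z\equiv\psi_w(u)\}=\mc R\,(y,w)+p^gM_{1,1}.\]

\begin{lem}\label{lem:graphs}
The following hold, with added costs bounded in terms of $p$ and $g$.
\begin{enumerate}
\item The lattice $\Gamma(\tau^mw_*)$ is attainable for every multiple $m$ of $n$.
\item If $\Gamma(w)$ and $\Gamma(w')$ are attainable, then so are $\Gamma(w+w')$ and $\Gamma(\alpha w)$ for $\alpha\in\Z_q^\times$.
\item Let $\zeta\in W^\times$. If $\Gamma(e)$, $\Gamma(\zeta e)$ and $\Gamma(w)$ are attainable, then so is $\Gamma(\zeta^{-1}w)$.
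\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\tau^my=y$, the vector $p^{-m}(s_Y,s_E)$ is admissible with coefficients $F^{i-1}(y,\tau^mw_*)$. Adjoin these to $p^gM_{1,1}$.

(2) The lattice $\Gamma(w+w')$ consists of the $(u,z+z')$ with $(u,z)\in\Gamma(w)$ and $(u,z')\in\Gamma(w')$. Also $\psi_{\alpha w}$ is the composite of $\psi_w$ with the automorphism $\alpha$ of $M_Y$. Apply Lemma~\ref{lem:linear}.

(3) Let $\alpha$ run through $1,\omega,\dots,\omega^{2n-1}$. Let $K$ be the set of $(u,z)$ for which there exist $u'\in D_Y$ and $z_\alpha\in D_E$ with
\[(u,z_\alpha)\in\Gamma(\alpha e),\qquad(u',z_\alpha)\in\Gamma(\alpha\zeta e),\qquad(u',z)\in\Gamma(w)\]
for all $\alpha$. By (2) and Lemma~\ref{lem:linear}, $K$ is attainable. If $u=dy$ with $d\in\mc R$, then $u'=d\zeta^{-1}y$ satisfies $\psi_{\alpha\zeta e}(u')=\psi_{\alpha e}(u)$ and $\psi_w(u')=\psi_{\zeta^{-1}w}(u)$. Hence $K\supset\Gamma(\zeta^{-1}w)$.

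For equality, it suffices to show that $\psi_w$ kills every $u'\in M_Y$ killed by all the $\psi_{\alpha\zeta e}$. Write $u'=\sum_{-n<i\leq n}d_i\Pi_iy$ with $d_i\in W$, where $\Pi_i=F^i$ for $i\geq0$ and $\Pi_i=V^{-i}$ for $i<0$. The hypothesis says that
\[\sum_i\sigma^i(\alpha)\,d_i\Pi_i\zeta e\in p^gM_E\quad\text{for all }\alpha.\]
The Vandermonde matrix $(\sigma^i(\alpha))$ is invertible over $W$, so each $d_i\Pi_i\zeta e$ lies in $p^gM_E$. This vector generates the $\mc R$-module $d_iV^{|i|}M_E$, which contains $d_i\Pi_iw$. Hence $\psi_w(u')=0$.

All the graphs lie between $p^gM_{1,1}$ and $M_{1,1}$. Apart from automorphisms, which cost nothing, the standard maps used do not depend on $w$, $w'$ or $\zeta$. So the costs are bounded.
\end{proof}

\subsection{Lifting with a single varying elliptic curve}
We prove part (2) of Theorem~\ref{thm:main}. By \eqref{eq:flag}, we may arrange that $p^gM_E^g\subset M\subset M_E^g$. Choose a $W$-basis $\gamma_1,\dots,\gamma_{2g}$ of $M$ consisting of periodic vectors, and write $\gamma_i=(\gamma_{i1},\dots,\gamma_{ig})$. List the $\gamma_{il}\in M_E$ as $w_2,\dots,w_J$, where $J=2g^2+1<q-1$, and put $w_0=w_1=e$.

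Choose a positive multiple $m$ of $n$ such that $\rho=\tau^m$ fixes every $w_j$. The operator $\rho$ is $\sigma^{-2m}$-linear, and hence $\Z_q$-linear. Let $\zeta\in W$ be a root of unity with $\zeta^{p^{2m}-1}=\omega^{-1}$, so that $\sigma^{-2m}(\zeta)=\omega\zeta$. Define
\[w_*=\sum_{j=0}^J\zeta^jw_j.\]
Then $\rho^kw_*=\sum_j\omega^{jk}\zeta^jw_j$, and so
\begin{equation}\label{eq:fourier}
\zeta^jw_j=\frac1{q-1}\sum_{k=0}^{q-2}\omega^{-jk}\rho^kw_*\qquad(0\leq j\leq J).
\end{equation}
The vector $w_*$ is periodic, and the case $j=0$ of \eqref{eq:fourier} shows that $w_*\notin VM_E$. Let $\mc E$ be the elliptic curve attached to $w_*$ in \S\ref{ss:att}.

By \eqref{eq:fourier} and parts (1) and (2) of Lemma~\ref{lem:graphs}, every $\Gamma(\zeta^jw_j)$ is attainable. These include $\Gamma(e)$ and $\Gamma(\zeta e)$. Applying part (3) of the lemma $j$ times, we find that $\Gamma(w_j)$ is attainable. Finally,
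\[M=\Bigl\{\Bigl(\sum_iz_{i1},\dots,\sum_iz_{ig}\Bigr):\ u_i\in D_Y,\ (u_i,z_{il})\in\Gamma(\gamma_{il})\text{ for all }i,l\Bigr\},\]
because the right side equals $p^gM_E^g+\sum\mc R\gamma_i$. By Lemma~\ref{lem:linear}, the lattice $M\subset D_{0,g}$ is attainable.

The number of operations performed, and the cost of each, are bounded in terms of $p$ and $g$. Thus, for some $a,b,l$ bounded independently of $A_0$, a group isogenous to $\mc Y^a\times\mc E[p^\infty]^b\times\mc E'[p^\infty]^l$ has as special fiber the product of $A_0[p^\infty]$ and a power of $E_0[p^\infty]$. We may increase $b$ and $l$ freely. We may also increase $a$: by Proposition~\ref{prop:growth}, a fixed number of copies of $\mc E'$ turns $M_Y$ into the superspecial lattice $\sum_j\tau^jM_Y$. So $a,b,l$ can be taken to be the same for all $A_0$. Proposition~\ref{prop:reduction}, with $\mc B=\mc C^a\times(\mc E')^l$, completes the proof. \qed

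\subsection{Impossibility of a smaller derived group}
It remains to prove part (3). By \cite[Theorem 1.1]{KLSS}, only finitely many supersingular abelian varieties of dimension $g+N$ admit a CM lift. Each of them has finitely many direct factors up to isomorphism \cite[Theorem 18.7]{Milne}. So, for all but finitely many $A_0$, no lift of $A_0\times E_0^N$ has CM. The derived Mumford--Tate group of any lift is then a nontrivial semisimple group, and has dimension at least $3$. In particular $\mc E$ has no CM, and the derived Mumford--Tate group of $\mc B\times\mc E^b$ is $\SL_2$. \qed

\end{document}
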